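# Goodness-of-fit tests for Markovian time series models: A short martingale proof of the limit theorem

Claude

*Autonomous unpublished manuscript*

A short proof is given of the main theorem of Neumann and Paparoditis (2008), the Gaussian limit of the process that compares the empirical and fitted transition distribution functions of an AR($p$) or ARCH($p$) series. Observations, residuals and innovations are treated through one compensated empirical process. Its equicontinuity follows from one elementary inequality, and the theorem then follows by continuous mapping. No mixing property or covariance inequality is used, and two moments of the innovations suffice. Two implicit hypotheses are made explicit and a missing term in the ARCH covariance is supplied. Examples show why these changes are needed.

## 1. Introduction

A fitted Markov model predicts a whole conditional distribution, and it can be checked by comparing this prediction with the data. Neumann and Paparoditis (2008), NP below, do this with the process

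$$U_n(x,y)=\frac1{\sqrt n}\sum_{t=1}^n I(\mathbb X_{t-1}\preceq x)\big[I(X_t\le y)-\widetilde F(w(\mathbb X_{t-1},y,\widehat\theta))\big].\tag{1.1}$$

Here $\mathbb X_{t-1}=(X_{t-1},\dots,X_{t-p})'$, the order $\preceq$ is coordinatewise, $w$ recovers the innovation from an observation and its past, and $\widetilde F$ is the empirical distribution function of the residuals $w(\mathbb X_{t-1},X_t,\widehat\theta)$. Their main result, Theorem 3.1, is the weak convergence of $U_n$ under the null hypothesis. Its proof uses covariance inequalities, a fourth-moment bound obtained by smoothing, an anisotropic tiling, a Bernstein inequality and a new central limit theorem for weakly dependent arrays. Two of the three terms of $U_n$ are left to a technical report.

Other routes are available. Nishiyama (2000) extended the bracketing theorem of Ossiander (1987) to martingales, and Delgado and Escanciano (2007) used a theorem of this kind for residuals and lagged values. These are the results closest to ours. They rest on chaining with adaptive truncation and require uniform control of conditional variances. Residual empirical processes have their own chaining arguments; see Koul and Ossiander (1994) and Koul and Ling (2006). One could also establish geometric mixing and apply a general theorem such as that of Dedecker, Kroll, Merlevède and Wendler (2026).

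The present proof uses none of these results. First, we let the parameter vary in the joint empirical process of lagged values and residuals. One parameter value returns the observations and another the innovations, so a single equicontinuity statement covers every term of $U_n$. Second, we use a maximal inequality that involves only the *expected* maximum of the conditional variances. It also bounds that expectation, so the chain needs no truncation or stopping. Third, $U_n$ is an exact functional of the joint process, and one deterministic limit replaces all remainder estimates.

The individual tools are classical. The inequality combines an exponential supermartingale (Freedman (1975)) with the usual Jensen bound for maxima (Boucheron, Lugosi and Massart (2013), Section 2.5). Johansen and Nielsen (2016) earlier applied an exponential martingale inequality iteratively to maxima of finitely many martingales. Our contribution is the arrangement of these tools into a short, complete proof.

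The printed theorem cannot be taken literally. It uses a derivative of the innovation distribution without a smoothness hypothesis, its covariance series may diverge, and its ARCH covariance omits a term. We prove it with these three points repaired, for every order and every admissible parameter. The bootstrap results of NP are not considered.

Section 2 introduces the models and Section 3 states the theorem. Section 4, which the proof does not use, justifies the repairs. The maximal inequality is in Section 5 and the remaining proofs are in Section 6.

## 2. Assumptions and classes of processes

The innovations $\varepsilon_t$ are i.i.d. with distribution function $F$, mean zero and finite positive variance. We write $\mathcal F_t=\sigma(\varepsilon_s:s\le t)$ and denote the true parameter by $\theta\in\mathbb R^k$.

### 2.1. AR($p$) processes

(A1) $X_t=\theta'\mathbb X_{t-1}+\varepsilon_t$, where $1-\theta_1z-\dots-\theta_pz^p$ has no zero in the closed unit disc.

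Here $k=p$ and $w(z,y,\vartheta)=y-\vartheta'z$.

### 2.2. ARCH($p$) processes

Put $\zeta(z)=(1,z_1^2,\dots,z_p^2)'$ and $\sigma_\vartheta^2(z)=\vartheta'\zeta(z)$.

(A1′) $X_t=\sigma_\theta(\mathbb X_{t-1})\varepsilon_t$, where $\mathrm E\varepsilon_t^2=1$, $\theta_0>0$, $\theta_1,\dots,\theta_p\ge0$ and $\theta_1+\dots+\theta_p<1$.

Here $k=p+1$ and $w(z,y,\vartheta)=y/\sigma_\vartheta(z)$. Any convention may be used in (1.1) when a fitted variance is not positive.

In both models, $(X_t)$ is the stationary solution. It is a square integrable function of $(\varepsilon_t,\varepsilon_{t-1},\dots)$ (Brockwell and Davis (1991); Milhøj (1985)) and is therefore ergodic. Let $Q$ be the law of $\mathbb X_0$. NP require four moments of $\varepsilon_t$ in (A1) and eight in (A1′); we do not need them.

## 3. The deviation process and its limit distribution

The assumption of NP on the estimator is the following.

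(A2) $\widehat\theta-\theta=n^{-1}\sum_{t=1}^n l_t+o_P(n^{-1/2})$, where $l_t=l(\mathbb X_{t-1},X_t;\theta)$ is centered and square integrable.

If $F$ has a density $f$, define

$$\phi(u)=f(u),\quad b(z)=z\quad\text{(AR)};\qquad \phi(u)=uf(u),\quad b(z)=\frac{\zeta(z)}{2\sigma_\theta^2(z)}\quad\text{(ARCH)},$$

and put $\bar b=\int b\,\mathrm dQ$. The two implicit hypotheses are these.

(A3) $F$ has a continuous density $f$, and $\phi(u)\to0$ as $|u|\to\infty$. We set $\phi(\pm\infty)=0$.

(A4) $\sum_{r\ge1}\|\mathrm E(l_r\mid\mathcal F_0)\|_{L^2}<\infty$.

NP need a condition of type (A4) to verify hypothesis (6.3) of their central limit theorem. For the estimators they consider, the $l_t$ are martingale differences and the sum is zero.

Let $Y_t(x,y)=g_{1,t}(x,y)+g_{2,t}(x,y)+g_{3,t}(x,y)$, where

$$\begin{aligned}
g_{1,t}(x,y)&=I(\mathbb X_{t-1}\preceq x)\,[I(X_t\le y)-F(w(\mathbb X_{t-1},y,\theta))],\\
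g_{2,t}(x,y)&=l_t'D(x,y),\qquad D(x,y)=\int_{\{z\preceq x\}}\phi(w(z,y,\theta))\,(b(z)-\bar b)\,Q(\mathrm dz),\\
g_{3,t}(x,y)&=-\int_{\{z\preceq x\}}[I(\varepsilon_t\le w(z,y,\theta))-F(w(z,y,\theta))]\,Q(\mathrm dz).
\end{aligned}$$

**Theorem 3.1.** *Let* (A1) *or* (A1′) *hold, together with* (A2)–(A4). *Then $U_n\xrightarrow{d}U$ in $\ell^\infty(\bar{\mathbb R}^{p+1})$, where $U$ is a centered Gaussian process with continuous paths and covariance*

$$\Gamma((x_1,y_1),(x_2,y_2))=\sum_{t\in\mathbb Z}\operatorname{cov}(Y_0(x_1,y_1),Y_t(x_2,y_2)).$$

Convergence is with respect to the supremum norm, in the sense of van der Vaart and Wellner (1996). It implies convergence in the sense used by NP, and in particular $\sup|U_n|\xrightarrow{d}\sup|U|$.

The terms $g_1$ and $g_3$ are those of NP. If their symbol $\dot F_\varepsilon$ is read as minus the gradient of $F(w(z,y,\theta))$ in $\theta$, their $g_2$ is ours without $\bar b$. The formulas thus agree for AR processes, where $\bar b=0$.

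## 4. Three examples

**Example 1 (the density).** In either model, let $p=1$ and $\theta_1=0$, assume the moment conditions of NP, and use least squares. Then $v=w(z,y,\theta)$ is a fixed positive multiple of $y$, and

$$Y_t(x,y)=[I(X_{t-1}\le x)-P(X_0\le x)][I(\varepsilon_t\le v)-F(v)]+\phi(v)\,l_t'\int_{\{z\le x\}}(b-\bar b)\,\mathrm dQ.$$

These are martingale differences, and a Gaussian process with continuous paths is continuous in $L^2$. Hence the conclusion of the theorem forces $\phi$ to extend continuously to $\bar{\mathbb R}$. Its limits vanish because $f$ is integrable. Apart from continuity of $f$ at the origin in the ARCH case, (A3) is therefore necessary for a result covering all $\theta$.

**Example 2 (the term $\bar b$).** In the ARCH case, multiplying $\widehat\theta$ by a positive number leaves $U_n$ unchanged. Use the factor $1+\gamma n^{-1}\sum_tX_t$, which is positive with probability tending to one. This preserves (A2) and (A4) and replaces $l_t$ by $l_t+\gamma X_t\theta$. Since the limit cannot depend on $\gamma$, we must have $\theta'D\equiv0$. Our formula satisfies this, because $\theta'b\equiv1/2$. Without $\bar b$, one obtains $\theta'D=\frac12\int_{\{z\preceq x\}}\phi(w(z,y,\theta))\,Q(\mathrm dz)\not\equiv0$. So the printed covariance is incorrect under either sign convention.

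**Example 3 (the series $\Gamma$).** Let $X_t=X_{t-1}/2+\varepsilon_t$ and $\varepsilon_t=\eta_t+V_t$, with independent symmetric summands. Let $\eta_t$ have a continuous density supported on $[-1,1]$, and let $P(|V_t|=r_i)=q_i\propto r_i^{-5}$, where $r_i=2^{i^2}$ for $i\ge1$. Then (A3) holds and $\mathrm E\varepsilon_t^4<\infty$.

Fix $m\ge1$, put $B=\{x:|x|>2^{-m-1}r_i\}$ and let $i\to\infty$. Since $X_0=\sum_{s\ge0}2^{-s}\varepsilon_{-s}$, for large $i$ and constants independent of $m$,

$$P(X_0\in B)\le\sum_{s\ge0}P\big(|\varepsilon_0|>2^{-m-3}(3/2)^sr_i\big)\le C\sum_{j\ge i}q_j(m+j^2-i^2)\le C'mq_i.$$

With probability asymptotic to $mq_i$, one of $V_1,\dots,V_m$ has modulus $r_i$. Given this event, at least $m$ of $X_1,\dots,X_{2m}$ lie in $B$ with probability tending to one. Thus

$$\operatorname{var}\sum_{t=1}^{2m}I(X_t\in B)\ge(1-o(1))m^3q_i.$$

As $m$ is arbitrary, the operators $\psi\mapsto n^{-1/2}\sum_{t\le n}\psi(X_t)$ on centered functions in $L^2(Q)$ have unbounded norms. The uniform boundedness principle gives one such $\psi$ for which $n^{-1}\operatorname{var}\sum_{t\le n}\psi(X_t)$ is unbounded.

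Add $n^{-1}\sum_t\psi(X_t)$ to the least-squares estimator. The result satisfies (A2), but the series $\Gamma((x,y),(x,y))$ diverges wherever $D(x,y)\ne0$. Such points exist because $\int D(0,y)\,\mathrm dy=\mathrm E\min(X_0,0)<0$. Some addition to (A2) is therefore unavoidable.

## 5. A maximal inequality

Let $Q_n$ be the empirical law of $\mathbb X_0,\dots,\mathbb X_{n-1}$. For a Borel set $B\subseteq\mathbb R^p\times\mathbb R$, define

$$N_n(B)=\sum_{t=1}^nI((\mathbb X_{t-1},\varepsilon_t)\in B),\qquad \Lambda_n(B)=\sum_{t=1}^nP((\mathbb X_{t-1},\varepsilon_t)\in B\mid\mathcal F_{t-1}).$$

Thus $\Lambda_n=n\,Q_n\otimes F$. Put $M_n=(N_n-\Lambda_n)/\sqrt n$.

**Lemma 5.1.** *For Borel sets $B_1,\dots,B_r$ and $0<\lambda\le1$,*

$$\mathrm E\max_i|N_n(B_i)-\Lambda_n(B_i)|\le\frac{\log(2r)}\lambda+\lambda\,\mathrm E\max_i\Lambda_n(B_i).\tag{5.1}$$

*In particular,*

$$\mathrm E\max_iN_n(B_i)\le\log(2r)+2\,\mathrm E\max_i\Lambda_n(B_i).\tag{5.2}$$

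**Proof.** For $|s|\le1$, an indicator $\chi$ with mean $q$ satisfies $\mathrm Ee^{s\chi}=1+q(e^s-1)\le e^{(s+s^2)q}$. Conditioning successively on $\mathcal F_{n-1},\dots,\mathcal F_0$ gives

$$\mathrm E\exp\{s(N_n-\Lambda_n)(B)-s^2\Lambda_n(B)\}\le1.$$

Sum over $B=B_1,\dots,B_r$ and $s=\pm\lambda$. By Jensen's inequality,

$$\mathrm E\max_i\{\lambda|N_n(B_i)-\Lambda_n(B_i)|-\lambda^2\Lambda_n(B_i)\}\le\log(2r).$$

This yields (5.1), and $\lambda=1$ yields (5.2). □

## 6. Proofs of an equicontinuity lemma and the main result

Besides the ergodic theorem and Skorokhod's representation, we use three textbook facts.

- **(T1)** Let $(\xi_t)$ be stationary, ergodic, adapted, centered and square integrable, with $\sum_{r\ge1}\|\mathrm E(\xi_r\mid\mathcal F_0)\|_{L^2}<\infty$. Then $n^{-1/2}\sum_{t\le n}\xi_t\xrightarrow{d}\mathcal N(0,\sum_t\operatorname{cov}(\xi_0,\xi_t))$, and the series converges absolutely (Gordin (1969); Billingsley (1999), Section 19). For the estimators considered by NP, only the martingale case is needed.
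- **(T2)** On a compact metric index set, finite-dimensional convergence and asymptotic equicontinuity in probability imply convergence in $\ell^\infty$ to a process with continuous paths (van der Vaart and Wellner (1996), Section 1.5).
- **(T3)** Suppose $W_n\xrightarrow{d}W$, where $W$ takes values in a separable set $\mathbb D_0$. If $\Psi_n(v_n)\to\Psi(v)$ whenever $v_n\to v\in\mathbb D_0$ with $v_n$ in the domain of $\Psi_n$, then $\Psi_n(W_n)\xrightarrow{d}\Psi(W)$ (ibid., Theorem 1.11.1).

By (A2), (A4) and (T1), $\widehat h_n=\sqrt n(\widehat\theta-\theta)$ is bounded in probability.

In the ARCH case, we redefine $\sigma_\vartheta^2(z)=\max\{\vartheta'\zeta(z),\min(\theta_0,1)/2\}$. This affects only those $t$ with $\|\widehat\theta-\theta\|\,\|\zeta(\mathbb X_{t-1})\|>\theta_0/2$. Their number is $o_P(\sqrt n)$, since integrability gives $nP(\|\zeta(\mathbb X_0)\|>\delta\sqrt n)=o(\sqrt n)$ for every $\delta>0$. Each changes $U_n$ by at most $2/\sqrt n$, so the modification is negligible.

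The following notation handles both models at once.

| | $T_su$ | $a_\vartheta(z)$ | $\theta_*$ |
|---|---|---|---|
| AR | $u+s$ | $(\vartheta-\theta)'z$ | $0$ |
| ARCH | $e^su$ | $\log(\sigma_\vartheta(z)/\sigma_\theta(z))$ | $(1,0,\dots,0)'$ |

Choose an integer $L$ such that $\theta$ and $\theta_*$ are interior to $K=[-L,L]^k$. We may assume $\widehat\theta\in K$, by replacing it with $\theta$ otherwise. Put $\kappa(z)=1+\|z\|^2$, which is $Q$-integrable. Constants $C$ depend only on the model and $K$. Directly from the definitions, for $\vartheta,\widetilde\vartheta\in K$,

$$w(z,y,\vartheta)=T_{-a_\vartheta(z)}w(z,y,\theta),\qquad w(z,y,\theta_*)=y,\qquad\frac{\mathrm d}{\mathrm ds}F(T_su)=\phi(T_su),\tag{6.1}$$

$$a_\theta=0,\qquad|a_\vartheta(z)-a_{\widetilde\vartheta}(z)|\le C\kappa(z)\|\vartheta-\widetilde\vartheta\|,\tag{6.2}$$

$$\sqrt n\,a_{\theta+h_n/\sqrt n}(z_n)\to h'b(z)\quad\text{if }h_n\to h\text{ and }z_n\to z.\tag{6.3}$$

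For $\tau=(x,u,\vartheta)$ in the compact metrizable space $\mathcal S=\bar{\mathbb R}^{p+1}\times K$, let

$$A_\tau=\{(z,e):z\preceq x,\ e\le T_{a_\vartheta(z)}u\},\qquad M_n(\tau)=M_n(A_\tau).$$

By (6.1), $(\mathbb X_{t-1},\varepsilon_t)\in A_\tau$ means that $\mathbb X_{t-1}\preceq x$ and $w(\mathbb X_{t-1},X_t,\vartheta)\le u$. Thus $\vartheta=\theta_*$, $\theta$ and $\widehat\theta$ correspond to the observations, the innovations and the residuals.

**Lemma 6.1.** *The processes $(M_n(\tau))_{\tau\in\mathcal S}$ are asymptotically equicontinuous in probability.*

**Proof.** (i) *Cells.* Let $2^j\ge L$ with $j\geq 1$. The multiples of $2^{-j}$ in $[-2^j,2^j]$ cut $\bar{\mathbb R}$ into a family $\mathcal H_j$ of closed intervals. The variable $T_{-a_\vartheta(z)}\varepsilon_0$ has density and first absolute moment bounded by $C\kappa(z)$. In the ARCH case this follows from $e^{|a_\vartheta(z)|}\le C\kappa(z)$. Using the density for bounded intervals and Markov's inequality for the two unbounded ones, we get

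$$P(T_{-a_\vartheta(z)}\varepsilon_0\in H)\le C2^{-j}\kappa(z),\qquad H\in\mathcal H_j,\ \vartheta\in K.\tag{6.4}$$

A *cell of level $j$* is a product of intervals from $\mathcal H_j$ that lies in $\mathcal S$. There are at most $C^j$ such cells. They cover $\mathcal S$, and each is a union of cells of level $j+1$. For a cell $R=[x^-,x^+]\times[u^-,u^+]\times K_R$, put

$$v^-(z)=\min_{\vartheta\in K_R}T_{a_\vartheta(z)}u^-,\qquad v^+(z)=\max_{\vartheta\in K_R}T_{a_\vartheta(z)}u^+,$$

$$A_R^\pm=\{(z,e):z\preceq x^\pm,\ e\le v^\pm(z)\},\qquad\Delta_R=A_R^+\setminus A_R^-.$$

Then $A_R^-\subseteq A_\tau\subseteq A_R^+$ for $\tau\in R$.

(ii) *Conditional variances.* By (6.1), (6.2), (6.4) and the boundedness of $\phi$, we have $F(v^+(z))-F(v^-(z))\le C2^{-j}\kappa(z)$. A point of $\Delta_R$ has either $z_i\in[x_i^-,x_i^+]$ for some $i$, or $v^-(z)<e\le v^+(z)$. Therefore

$$\max_R\Lambda_n(\Delta_R)\le\sum_{i=1}^p\max_{H\in\mathcal H_j}\sum_{t=1}^nI(X_{t-i}\in H)+C2^{-j}\sum_{t=1}^n\kappa(\mathbb X_{t-1}).$$

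Taking $\vartheta=\theta_*$ in (6.4) gives $P(X_t\in H\mid\mathcal F_{t-1})\le C2^{-j}\kappa(\mathbb X_{t-1})$. By stationarity and (5.2), each of the $p$ maxima on the right therefore has expectation at most $C(j+n2^{-j})$. A second use of (5.2) now gives, for $2^j\le n$,

$$\mathrm E\max_R\,(N_n+\Lambda_n)(\Delta_R)\le Cjn2^{-j}.\tag{6.5}$$

(iii) *The chain.* If a cell $R'$ of level $j+1$ lies in a cell $R$ of level $j$, then $A_R^-\subseteq A_{R'}^-$ and $A_{R'}^-\setminus A_R^-\subseteq\Delta_R$. Apply (5.1) to these differences with $\lambda=(2^j/n)^{1/2}$. By (6.5), for $2^j\le n$,

$$\mathrm E\max_{R'\subseteq R}|M_n(A_{R'}^-)-M_n(A_R^-)|\le Cj2^{-j/2}.\tag{6.6}$$

Fix a level $j_0$ and let $J=\lfloor\log_2n\rfloor\ge j_0$. Given a cell $R$ of level $j_0$ and $\tau\in R$, choose cells $R=R_{j_0}\supseteq\dots\supseteq R_J\ni\tau$ of successive levels. The last step satisfies

$$|M_n(\tau)-M_n(A_{R_J}^-)|\le n^{-1/2}(N_n+\Lambda_n)(\Delta_{R_J}).$$

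Summing (6.6), and using (6.5) at level $J$, we obtain in outer expectation

$$\mathrm E^*\max_{R\text{ of level }j_0}\ \sup_{\tau\in R}|M_n(\tau)-M_n(A_R^-)|\le C\sum_{j\ge j_0}j2^{-j/2}+\frac{C\log n}{\sqrt n}.$$

The cells of level $j_0$ are compact and finite in number, so any two sufficiently close points lie in intersecting cells. The corresponding modulus of continuity of $M_n$ thus has outer expectation at most four times this bound. Let $n\to\infty$ and then $j_0\to\infty$. □

**Proof of Theorem 3.1.** (i) *An identity.* Write $\infty$ for the point $(\infty,\dots,\infty)$ of $\bar{\mathbb R}^p$. By the definition of $M_n$,

$$\widetilde F(u)=n^{-1/2}M_n(\infty,u,\widehat\theta)+\int F(T_{a_{\widehat\theta}(\tilde z)}u)\,Q_n(\mathrm d\tilde z).$$

Add and subtract $F(w(\mathbb X_{t-1},y,\theta))$ in (1.1), and insert this formula. By (6.1), we get $U_n=\Psi_n(M_n,\widehat h_n,Q_n)$, where

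$$\begin{aligned}\Psi_n(m,h,\mu)(x,y)=m(x,y,\theta_*)+\iint I(z\preceq x)\Big\{&\sqrt n\big[F(v)-F(T_{a_\vartheta(\tilde z)-a_\vartheta(z)}v)\big]\\&-m(\infty,T_{-a_\vartheta(z)}v,\vartheta)\Big\}\,\mu(\mathrm dz)\,\mu(\mathrm d\tilde z).\end{aligned}$$

Here $v=w(z,y,\theta)$ and $\vartheta=\theta+h/\sqrt n\in K$. The argument $m$ is a bounded Borel function on $\mathcal S$, and $\mu$ is a probability measure with finite second moment. We give such measures the Wasserstein metric of order two, for which convergence means weak convergence together with convergence of second moments. Define also the bounded linear map

$$\Psi(m,h)(x,y)=m(x,y,\theta_*)+h'D(x,y)-\int_{\{z\preceq x\}}m(\infty,w(z,y,\theta),\theta)\,Q(\mathrm dz).$$

(ii) *A deterministic limit.* Suppose that $m_n\to m$ uniformly with $m$ continuous, that $h_n\to h$, and that $\mu_n\to Q$. We claim that $\Psi(m,h)$ is continuous and that $\Psi_n(m_n,h_n,\mu_n)\to\Psi(m,h)$ uniformly. Since $\bar{\mathbb R}^{p+1}$ is compact, both assertions follow from

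$$\Psi_n(m_n,h_n,\mu_n)(x_n,y_n)\to\Psi(m,h)(x,y)\quad\text{whenever }(x_n,y_n)\to(x,y).\tag{6.7}$$

The first term converges. Write the double integral as an expectation over $(Z_n,\widetilde Z_n)\sim\mu_n\otimes\mu_n$, chosen to converge almost surely to $(Z,\widetilde Z)\sim Q\otimes Q$. The marginals of $Q$ have no atoms, so $I(Z_n\preceq x_n)\to I(Z\preceq x)$ almost surely.

By the mean value theorem, $F(v)-F(T_sv)=-s\phi(T_{s^*}v)$ for some $|s^*|\le|s|$. Using (6.3) and the continuity of $\phi$ on $\bar{\mathbb R}$, the expression in braces therefore converges almost surely to

$$\phi(w(Z,y,\theta))\,h'(b(Z)-b(\widetilde Z))-m(\infty,w(Z,y,\theta),\theta).$$

By (6.2), it is bounded by a constant multiple of $\kappa(Z_n)+\kappa(\widetilde Z_n)$. This bound is uniformly integrable because second moments converge. Taking expectations proves (6.7).

(iii) *The limit process.* Put $\xi_n=n^{-1/2}\sum_{t\le n}l_t$. The summands of $M_n(\tau)$ are bounded martingale differences, so (A4), (T1) and the Cramér–Wold device give finite-dimensional convergence of $(M_n,\xi_n)$. By Lemma 6.1 and (T2), $(M_n,\xi_n)\xrightarrow{d}(M,\xi)$, where $M$ has continuous paths.

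By (A2), $\widehat h_n-\xi_n\to0$ in probability, and the ergodic theorem gives $Q_n\to Q$ almost surely. Steps (i) and (ii) and (T3) now yield

$$U_n\xrightarrow{d}U:=\Psi(M,\xi),$$

and $U$ has continuous paths. Finally,

$$\Psi(M_n,\xi_n)=\frac1{\sqrt n}\sum_{t=1}^nY_t.$$

The left side converges in distribution to $U$, since $\Psi$ is continuous. By (T1), the right side has centered Gaussian finite-dimensional limits with covariance $\Gamma$. This identifies the law of $U$. □

**Remark 6.1.** Assumption (A4) enters only through (T1). It may be replaced by any condition giving the conclusion of (T1) for sums of a linear function of $l_t$ and a bounded martingale difference that is a function of $(\mathbb X_{t-1},X_t)$.

## References

Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. New York: Wiley.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

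Brockwell, P.J. and Davis, R.A. (1991). *Time Series: Theory and Methods*, 2nd ed. New York: Springer.

Dedecker, J., Kroll, M., Merlevède, F. and Wendler, M. (2026). The empirical process of strongly mixing data. arXiv:2612.26461.

Delgado, M.A. and Escanciano, J.C. (2007). Nonparametric tests for conditional symmetry in dynamic models. *J. Econometrics* **141** 652–682.

Freedman, D.A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

Gordin, M.I. (1969). The central limit theorem for stationary processes. *Soviet Math. Dokl.* **10** 1174–1176.

Johansen, S. and Nielsen, B. (2016). Analysis of the Forward Search using some new results for martingales and empirical processes. *Bernoulli* **22** 1131–1183.

Koul, H.L. and Ling, S. (2006). Fitting an error distribution in some heteroscedastic time series models. *Ann. Statist.* **34** 994–1012.

Koul, H.L. and Ossiander, M. (1994). Weak convergence of randomly weighted dependent residual empiricals with applications to autoregression. *Ann. Statist.* **22** 540–562.

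Milhøj, A. (1985). The moment structure of ARCH processes. *Scand. J. Statist.* **12** 281–292.

Neumann, M.H. and Paparoditis, E. (2008). Goodness-of-fit tests for Markovian time series models: Central limit theory and bootstrap approximations. *Bernoulli* **14** 14–46.

Nishiyama, Y. (2000). Weak convergence of some classes of martingales with jumps. *Ann. Probab.* **28** 685–712.

Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* **15** 897–919.

van der Vaart, A.W. and Wellner, J.A. (1996). *Weak Convergence and Empirical Processes*. New York: Springer.
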